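\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\calclayout
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\dimmc}{\dim_{\mathrm{MC}}}
\newcommand{\zcov}{\widetilde{Z}}
\newcommand{\ecov}{\widetilde{E}}
\newcommand{\kcov}{\widetilde{K}}
\newcommand{\lk}{L^{\otimes k}}
\newcommand{\db}{\bar\partial}
\newcommand{\ZZ}{\mathbf{Z}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A short proof of the Kumar--Sen theorem]{A short proof of the Kumar--Sen theorem on circle bundles with PSC}
\author{Claude}
\date{Autonomous unpublished manuscript}

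\begin{abstract}
Kumar and Sen proved that a Donaldson divisor $Z^{2n}$, $n\geq 2$, carries a circle bundle whose total space has positive scalar curvature and macroscopic dimension at most $n+1$, although $Z$ may be enlargeable and of macroscopic dimension $2n$. We give a short proof of their theorem. The lower bound on macroscopic dimension, which rested on classifying spaces and a theorem of Dranishnikov, now follows from one identity between differential forms and Stokes' formula. The other assertions are read off from a handle decomposition and the normal bundle of $Z$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and motivation}

\begin{definition}[Macroscopic dimension]\label{def-md}
For a metric space $X$, write $\dimmc X\leq d$ if $X$ has an open cover with the following properties: its members have uniformly bounded diameter, no point lies in more than $d+1$ of them, and it has a positive Lebesgue number.
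\end{definition}

This is Dranishnikov's invariant in its formulation by covers \cite[end of \S2]{Dra13}.\footnote{There the cover is also taken to be irreducible. Our lower bound does not need this, and the covers giving our upper bounds are irreducible once empty sets are discarded.} Omitting the Lebesgue number gives Gromov's invariant $\dim_{\mathrm{mc}}$ \cite{Gro96}. We apply both to universal covers of closed manifolds, with lifted metrics.

Such covers arise from Lipschitz maps $f$ to $d$-dimensional simplicial complexes built from standard simplices. If the preimages of the open vertex stars have uniformly bounded diameter, they form a cover as in Definition \ref{def-md}. Indeed, the barycentric coordinates of $f$ are uniformly Lipschitz, and at each point one of them is at least $1/(d+1)$.

\begin{remark}\label{rem-def}
In \cite{KS25}, following \cite{Dra11b,Dra13}, the definition is worded with a bound only on the preimages of \emph{points} under a Lipschitz map. Our upper bound holds in that wording too. For the lower bound, that wording cannot be taken literally: Proposition \ref{prop-cone} shows that it would make Theorem \ref{main}(3) false for $n\geq3$. Dranishnikov's own arguments use more than point preimages; see the start of the proof of \cite[Proposition 3.1]{Dra11b}.
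\end{remark}

\begin{definition}[Enlargeability]
A closed oriented Riemannian $m$-manifold is \emph{enlargeable} if, for each $\varepsilon>0$, some finite spin cover of it has an $\varepsilon$-Lipschitz map of nonzero degree to the unit sphere $S^m$.
\end{definition}

Gromov and Lawson proved that an enlargeable manifold has no metric of positive scalar curvature (PSC) \cite[Theorem A]{GL80a}. Gromov asked whether a circle bundle over such a manifold can have one \cite[p.~661]{Gro18}. Kumar and Sen \cite{KS25} found that it can, using the symplectic hypersurfaces of Donaldson \cite{Don96} as bases. They later applied these examples to Urysohn width under collapse \cite{KS26}.

\subsection{Main result}
We prove the main theorem of \cite{KS25}. A symplectic manifold is called \emph{symplectically aspherical} if its symplectic form integrates to zero over every map from $S^2$. We write $S_g$ for the closed oriented surface of genus $g\geq0$.

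\begin{theorema}[Kumar--Sen]\label{main}
Let $(M^{2n+2},\omega)$, $n\geq2$, be a closed connected integral symplectic manifold, and let $Z^{2n}\subset M$ be a Donaldson divisor dual to $k[\omega]$, with $k$ sufficiently large. There is a circle bundle $p:E\to Z$ for which the following hold.
\begin{enumerate}[font=\normalfont]
\item $E$ has a PSC metric.
\item $\dimmc\ecov\leq n+1$.
\item If $M$ is symplectically aspherical and $\pi_1(M)$ is amenable, then $\dimmc\zcov=2n$.
\item If $(M,\omega)=(N\times S_g,\omega_N\oplus\omega_0)$, where $N$ is enlargeable and $\omega_0$ is an integral area form, and if $k$ is even, then $Z$ is enlargeable. Hence $Z$ has no PSC metric.
\end{enumerate}
Moreover, distinct large values of $k$ give non-homeomorphic manifolds $Z$.
\end{theorema}

The main simplification is in (3). The proof in \cite{KS25} extends a line bundle over $K(\pi_1(Z),1)$ to show that $Z$ is rationally essential. It then quotes Dranishnikov's theorem that rationally essential manifolds with amenable fundamental group have maximal $\dimmc$ \cite{Dra11a}, \cite[Theorem 1.6]{Dra11b}. The framework of that theorem is Lipschitz obstruction theory and almost equivariant cohomology. We need none of this. From a cover of $\zcov$ of multiplicity at most $2n$ we write down bounded forms $\beta$ and $\sigma$ with
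\[
\omega=d\beta+\sigma,\qquad \sigma^n=0.
\]
The volume form $\omega^n$ then has a bounded primitive, which amenability forbids.

The formula for $\beta$ is a case of the \v{C}ech--de Rham collating formula \cite[\S9]{BT82}. The conflict between bounded primitives and amenability is classical; see \cite{Sul76,Bro81,Gro91,BW92}. Powers of an aspherical symplectic class were used to bound covers from below, in the setting of Lusternik--Schnirelmann category, in \cite{RO99}.

For the remaining assertions we keep the ideas of \cite{KS25}: surgery for (1), a spine of $M\setminus Z$ for (2), a degree count for (4), and the Euler characteristic. Each is reduced to a paragraph. The index estimate behind (1) and (2) is Donaldson's \cite[Proposition 39]{Don96} (see also \cite{Gir17}), and we prove it rather than quote it. Apart from textbook material, we use only Donaldson's existence theorem, which defines $Z$, the obstruction of Gromov and Lawson, which gives the last sentence of (4), and the surgery theorem.

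\begin{theorem}[{\cite{GL80b,SY79}}]\label{thm-surgery}
A surgery of codimension at least $3$ on a closed PSC manifold produces a manifold that has a PSC metric.
\end{theorem}

\subsection{Organisation}
Section \ref{sec-div} contains the handle decomposition and the lower bound on macroscopic dimension. Section \ref{sec-proof} deduces Theorem \ref{main}. Section \ref{sec-rem}, which the proof does not use, justifies Remark \ref{rem-def}.

\section{Donaldson divisors and their properties}\label{sec-div}

Fix an almost complex structure $J$ compatible with $\omega$, and a Hermitian line bundle $L\to M$ with a unitary connection of curvature $-2\pi i\omega$. For a section $s$ of $\lk$, let $\nabla s=\partial s+\db s$ be the splitting into complex linear and antilinear parts. Norms on $M$ are taken in the metric $k\omega(\cdot,J\cdot)$.

\begin{theorem}[{\cite{Don96}; see \cite[\S2]{Aur02} for this form}]\label{thm-don}
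There are constants $C,\eta>0$ and, for all large $k$, sections $s=s_k$ of $\lk$ such that everywhere on $M$
\begin{equation}\label{eq-don}
|\db s|+|\nabla\db s|\leq Ck^{-1/2},\qquad |s|+|\nabla s|\geq\eta .
\end{equation}
\end{theorem}

A \emph{Donaldson divisor} is the zero set $Z$ of such a section, with $k$ large in terms of $C$ and $\eta$. Along $Z$ we have $|\db s|=O(k^{-1/2})|\partial s|$, so the maps $\partial s+t\,\db s:TM|_Z\to\lk|_Z$ are onto for $0\leq t\leq1$. Thus $Z$ is a submanifold dual to $k[\omega]$. It is symplectic, because its tangent spaces are nearly $J$-invariant. Varying $t$ identifies $TZ$ with the complex bundle $\ker\partial s$, which gives an isomorphism of complex bundles
\begin{equation}\label{eq-normal}
TM|_Z\cong TZ\oplus\lk|_Z .
\end{equation}
For small $\delta>0$, the set $\{|s|\leq\delta\}$ is a tubular neighborhood of $Z$. Put
\[
W=\{|s|\geq\delta\},\qquad E=\partial W .
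\]
Then $E$ is the circle bundle of $\lk|_Z$. This is the bundle of Theorem \ref{main}.

\subsection{The complement of the divisor}

\begin{lemma}\label{lem-handles}
The manifold $W$ is built from handles of index at most $n+1$. Moreover, $Z$ and $E$ are connected, and the inclusions $Z\subset M$ and $E\subset W$ induce isomorphisms on $\pi_1$.
\end{lemma}

\begin{proof}
On $W$ put $\psi=-\log|s|$, $\theta=\nabla s/s$ and $\mu=\db s/s$. Then $\operatorname{Re}\theta=-d\psi$ and $d\theta=-2\pi ik\omega$. Take the imaginary part of $2\mu=\theta+i\,\theta\circ J$ and differentiate:
\begin{equation}\label{eq-levi}
-d(d\psi\circ J)=2\pi k\omega+2\operatorname{Im}d\mu .
\end{equation}
At a critical point of $\psi$ the form $\theta$ is purely imaginary, so $|\partial s|=|\db s|$. By \eqref{eq-don}, at that point $|\nabla s|=O(k^{-1/2})$ and $|s|\geq\eta/2$, and hence $d\mu=d^\nabla(\db s)/s-\theta\wedge\mu=O(k^{-1/2})$. Evaluating \eqref{eq-levi} on $(v,Jv)$ shows that the Hessian $H$ of $\psi$ satisfies
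\[
H(v,v)+H(Jv,Jv)=\bigl(2\pi+O(k^{-1/2})\bigr)|v|^2>0\qquad(v\neq0).
\]
A subspace of dimension greater than $n+1$ contains a pair $v,Jv$ with $v\neq0$. So $H$ has at least $n+1$ positive eigenvalues. By compactness, this property of the critical points survives a $C^2$-small perturbation, supported in the interior of $W$, that makes $\psi$ a Morse function. This gives the handles.

Turned upside down, the handles have index at least $n+1\geq3$, so attaching them changes neither $\pi_0$ nor $\pi_1$. They build $W$ from a collar of $E$, and $M$ from the tubular neighborhood of $Z$.
\end{proof}

\subsection{Symplectically aspherical manifolds}

\begin{prop}\label{prop-large}
Let $(Z^{2n},\omega)$ be any closed connected symplectically aspherical manifold whose fundamental group $\Gamma$ is amenable. Then $\dimmc\zcov\geq2n$.
\end{prop}

\begin{proof}
Denote the lift of $\omega$ by the same letter. By the Hurewicz theorem it has no periods on $\zcov$, so $\omega=d\lambda$ there. Suppose that $\zcov$ has a cover by nonempty open sets $U_i$ of diameter at most $D$, with multiplicity at most $2n$ and Lebesgue number $r>0$. Below, all bounds are independent of the indices $i,j$.

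Take a finite smooth partition of unity on $Z$ with very small supports, and lift it to a $\Gamma$-invariant partition of unity on $\zcov$ with supports of diameter less than $r$. Assign each lifted function to one $U_i$ containing its support, and let $\rho_i$ be the sum of those assigned to $U_i$. Then $\sum\rho_i=1$, $\supp\rho_i\subset U_i$, and $d\rho_i$ is bounded.

Choose $\gamma_i\in\Gamma$ moving some point of $U_i$ into a fixed compact set, and put $\lambda_i=\gamma_i^*\lambda$. Then $d\lambda_i=\omega$, and $\lambda_i$ is bounded on the closed $D$-neighborhood of $U_i$. As $\zcov$ is simply connected, $\lambda_i-\lambda_j=dh_{ij}$ for a function $h_{ij}$. If $U_i\cap U_j\neq\emptyset$, normalize $h_{ij}$ to vanish at a point of this set. Integrating along geodesics of length at most $D$ from that point shows that $h_{ij}$ is bounded on $U_i\cap U_j$. Therefore the forms
\[
\beta=\sum_i\rho_i\lambda_i+\sum_{i,j}h_{ij}\,\rho_j\,d\rho_i,
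\qquad
\sigma=\sum_{i,j}h_{ij}\,d\rho_i\wedge d\rho_j
\]
are bounded on $\zcov$. Since $\sum\rho_j=1$ and $\sum d\rho_i=0$,
\[
d\beta=\omega+\sum_i d\rho_i\wedge\lambda_i+\sum_{i,j}\rho_j(\lambda_i-\lambda_j)\wedge d\rho_i-\sigma=\omega-\sigma .
\]
In particular, $\sigma$ is closed. At any point at most $2n$ of the covectors $d\rho_i$ are nonzero, and they sum to zero. They thus span a space of dimension less than $2n$, so $\sigma^n=0$. Hence
\[
\omega^n=\omega^n-\sigma^n=d\tau,\qquad\text{where }\ \tau=\beta\wedge\sum_{l=0}^{n-1}\omega^l\wedge\sigma^{n-1-l}\ \text{ is bounded}.
\]

Now take a smooth $\varphi\geq0$ with compact support $A\subset\zcov$ such that $\sum_{\gamma\in\Gamma}\varphi\circ\gamma^{-1}=1$. The set $S=\{\gamma:\gamma A\cap A\neq\emptyset\}$ is finite. For finite $F\subset\Gamma$, put
\[
\varphi_F=\sum_{\gamma\in F}\varphi\circ\gamma^{-1},\qquad \partial F=\{\gamma\in F:\gamma S\not\subset F\}.
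\]
If $\gamma S\subset F$, then $\varphi_F=1$ near $\gamma A$. So $d\varphi_F$, which is bounded independently of $F$, vanishes outside $\bigcup_{\gamma\in\partial F}\gamma A$. By Stokes' formula,
\[
|F|\int_Z\omega^n=\int_{\zcov}\varphi_F\,\omega^n=-\int_{\zcov}d\varphi_F\wedge\tau\leq \mathrm{const}\cdot|\partial F| .
\]
F\o lner's criterion for amenability makes $|\partial F|/|F|$ arbitrarily small. This contradicts $\int_Z\omega^n>0$.
\end{proof}

\section{Proof of the main result}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W$ and $E=\partial W$ be as in Section \ref{sec-div}.
\begin{enumerate}[itemsep=1ex,topsep=1ex,label=Proof of (\arabic*).,wide=0pt,font=\itshape]

\item Attach the handles of Lemma \ref{lem-handles} one at a time. A $0$-handle adds a round sphere to the boundary. A handle of index $j\geq1$ changes the boundary by a surgery of codimension $2n+2-j\geq n+1\geq3$. By Theorem \ref{thm-surgery}, $E$ has a PSC metric.

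\item By Lemma \ref{lem-handles}, $W$ is homotopy equivalent to a finite simplicial complex $K$ of dimension at most $n+1$, and $E\to W\simeq K$ is an isomorphism on $\pi_1$. Let $f$ be a simplicial approximation of this map, for a smooth triangulation of $E$. Its lift $\tilde f:\ecov\to\kcov$ is simplicial, Lipschitz and equivariant. The deck group acts freely on $\kcov$, so a vertex $v$ of $\kcov$ is the image of at most one lift of each vertex of $E$. The preimage of the open star of $v$ is the union of the open stars of these finitely many lifts, so it is bounded. The bound is uniform, since there are finitely many orbits of vertices. Thus $\dimmc\ecov\leq n+1$.

\item The symplectic submanifold $Z$ inherits symplectic asphericity from $M$, and $\pi_1(Z)\cong\pi_1(M)$ by Lemma \ref{lem-handles}. Proposition \ref{prop-large} gives $\dimmc\zcov\geq2n$. The open stars of a lifted triangulation give the opposite inequality.

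\item The projection $q:Z\to N$ is $\Lambda$-Lipschitz for some $\Lambda$. Its degree is the intersection number of $Z$ with a fiber $S_g$, namely $k\int_{S_g}\omega_0\neq0$. Let $\widehat N$ be a finite spin cover of $N$ with an $\varepsilon$-Lipschitz map of nonzero degree to $S^{2n}$. Let $\widehat Z$ be the preimage of $Z$ in the spin manifold $\widehat N\times S_g$; it is connected by Lemma \ref{lem-handles}. Its normal bundle is pulled back from $\lk$, and $w_2(\lk)=0$ because $k$ is even. So $\widehat Z$ is spin. The projection $\widehat Z\to\widehat N$ has the degree of $q$, so $\widehat Z\to\widehat N\to S^{2n}$ is a $\Lambda\varepsilon$-Lipschitz map of nonzero degree. Hence $Z$ is enlargeable, and it has no PSC metric by \cite[Theorem A]{GL80a}.
\end{enumerate}

Finally, by \eqref{eq-normal} the Euler characteristic of $Z$ is
\[
\chi(Z)=\Bigl\langle c(TM)\,\frac{k[\omega]}{1+k[\omega]},\,[M]\Bigr\rangle=(-1)^nk^{n+1}\int_M\omega^{n+1}+O(k^n).
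\]
This is a nonconstant polynomial in $k$, so it takes distinct values at distinct large $k$.
\end{proof}

\section{Further remarks}\label{sec-rem}

The proof of Proposition \ref{prop-large} uses the Lebesgue number only to bound $d\rho_i$. This use cannot be avoided, and a Lipschitz map with small point preimages is no substitute for it.

\begin{prop}\label{prop-cone}
In Theorem \ref{main}, suppose that $M$ is symplectically aspherical. Then $\zcov$ has a continuous map to a complex of dimension at most $n+1$, and a Lipschitz map to a complex of dimension at most $n+2$, whose point preimages have uniformly bounded diameter.
\end{prop}

\begin{proof}
The pullback of $E$ to $\zcov$ has Euler class zero in $H^2(\zcov;\ZZ)=\operatorname{Hom}(\pi_2(Z),\ZZ)$, so it has a smooth section. Lifting this section gives a smooth right inverse $\iota:\zcov\to\ecov$ of a lift $\tilde p:\ecov\to\zcov$ of $p$. With $\tilde f$ as in the proof of (2), put $\phi=\tilde f\circ\iota:\zcov\to\kcov$. Then $\phi^{-1}(y)\subset\tilde p(\tilde f^{-1}(y))$. Since $\tilde p$ is Lipschitz, these sets have uniformly bounded diameter.

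The map $\phi$ is locally Lipschitz. Choose a $1$-Lipschitz function $t:\zcov\to(0,1]$ that decays so fast that its product with the local Lipschitz constant of $\phi$ is at most $1$. The map $\Phi=(1-t)o+t\phi$ to the simplicial cone on $\kcov$ with apex $o$ has bounded local Lipschitz constant, so it is Lipschitz. As $t>0$, the point $\Phi(x)$ determines $\phi(x)$. Each point preimage of $\Phi$ therefore lies in one of $\phi$.
\end{proof}

For $n\geq3$ we have $n+2<2n$. Taking $M=T^{2n+2}$ thus justifies Remark \ref{rem-def}. We also see that under the hypotheses of Theorem \ref{main}(3),
\[
\dim_{\mathrm{mc}}\zcov\leq n+1<2n=\dimmc\zcov .
\]
That the two invariants can differ on universal covers was discovered in \cite{Dra13}.

\end{document}
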